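# Quantum integrability of 𝒩=1 supersymmetric Ruijsenaars–Schneider n-body models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 𝒩=1 supersymmetric Ruijsenaars–Schneider models with the potentials $W(x)=2/x$, $2/\sin x$, $2\cot x$, $2/\sinh x$ and $2\coth x$ are quantized and proven to be integrable for any number of particles $n$. Once the pair function in the supercharge receives a correction of order $\hbar^2$, each model admits $n$ commuting even difference operators and $n$ conserved odd ones, all given in closed form. The classical limits of the odd operators are algebraically resolvable with respect to the fermions. The models with $W(x)=2/x$, $2\cot x$ and $2\coth x$ are maximally superintegrable at the quantum level.

## 1. Introduction

An integrable mechanics can lose its integrability in two ways. Supersymmetrization adds fermions that a single supercharge does not control, as the example of the Euler top shows [1]. Quantization adds an ordering problem, which a classical constant of motion need not survive. This work shows that five Ruijsenaars–Schneider models withstand both operations.

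The models [2] are governed by

$$\ddot x_i=\sum_{j\ne i}\dot x_i\dot x_jW(x_{ij}),\qquad W=\frac{2s'}{s},\qquad s(x)=x,\ \ \tan\tfrac x2,\ \ \sin x,\ \ \tanh\tfrac x2,\ \ \sinh x, \tag{1}$$

where $x_{ij}=x_i-x_j$ and $x_1>\dots>x_n$. In the trigonometric cases also $x_{1n}<\pi$. Galajinsky's 𝒩=1 extension [3, 4] has the brackets $\{x_i,p_j\}=\delta_{ij}$, $\{\theta_i,\theta_j\}=-{\rm i}\delta_{ij}$, and is defined by

$$\lambda_i=e^{p_i/2}\prod_{j\ne i}s(|x_{ij}|)^{-1/2},\qquad \mathcal Q=\sum_i\lambda_i\theta_i,\qquad \{\mathcal Q,\mathcal Q\}=-{\rm i}\mathcal H. \tag{2}$$

The first integrals of the bosonic system are labelled by the size of a subset $K\subset\{1,\dots,n\}$:

$$I_k=\sum_{|K|=k}\Lambda_K,\qquad \Lambda_K=\prod_{j\in K}\lambda_j^2\prod_{j<m\in K}s(x_{jm})^2. \tag{3}$$

Integrability of the fermionic sector requires $n$ odd constants of motion that can be solved for the $\theta_i$. In [3, 4] these were found for the classical three-body models with $W=2/x$, $2/\sin x$ and $2/\sinh x$. The potentials $2\cot x$ and $2\coth x$, as well as $n>3$, were left open there. Classical 𝒩=2 extensions were built in [5, 6, 7].

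At the quantum level, the bosonic models are integrable by Ruijsenaars' theorem [8]. An integrable supersymmetric trigonometric model was constructed in [9], but it is a different system, with complex fermions and deformed anticommutation relations. To our knowledge, no integrable quantization of (2) was known, even for $n=3$.

We construct a quantum supercharge $Q$, with Hamiltonian $H=Q^2$, and prove the following for every $n\ge2$, every $\hbar>0$ and all five potentials.

- **(A)** There are even operators $H_1=H,H_2,\dots,H_n$ that commute with each other and with $Q$, and odd operators $Q_1=Q,Q_2,\dots,Q_n$ that commute with $H$.
- **(B)** The monomials $H_1^{m_1}\cdots H_n^{m_n}Q_1^{\epsilon_1}\cdots Q_n^{\epsilon_n}$, with $m_k\ge0$ and $\epsilon_k\in\{0,1\}$, are linearly independent.
- **(C)** The operators $H_k$ and $\sqrt{\hbar/2}\,Q_k$ have classical limits. The even limits are superextensions of $I_k$, up to constant factors. The odd limits are algebraically resolvable on a dense open set.
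- **(D)** For $W=2/x$, $2/\sin x$ and $2/\sinh x$, every $H_k$ commutes with every $Q_l$, and the anticommutators of the $Q_l$ are polynomials of degree at most two in the $H_k$.
- **(E)** For $W=2/x$, $2\cot x$ and $2\coth x$, there are $2n-1$ even operators commuting with $H$ whose classical limits are functionally independent.

The integrability theorem of [4] is recovered at $n=3$, $\hbar\to0$.

The construction has three steps. First, $s$ is deformed to a function $G=s+O(\hbar^2)$. Second, we introduce Clifford-valued operators $\Phi_k$, which serve as square roots of the Ruijsenaars operators. Third, the integrals are formed as bilinears in the $\Phi_k$. One residue formula controls their classical limits, and residue computations also yield their conservation. Reducing commutativity to functional identities proved by pole analysis is the method of [8]. The weighted operators of Sect. 4.2 are analogues of the $q$-commuting operators of Di Francesco and Kedem [10] (see also [11]).

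Sect. 2 sets up the quantization. Sects. 3, 4 and 5 prove (A) and (D) for the rational, hyperbolic and trigonometric models. Sect. 6 proves (B) and (C), and Sect. 7 proves (E). No summation convention is used, and $[\,\cdot\,,\cdot\,]_+$ denotes the anticommutator.

## 2. Quantum supercharge and subsidiary operators

### 2.1 The supercharge

Put $\hat p_i=-{\rm i}\hbar\partial_i$ and $\hat\theta_i=\sqrt{\hbar/2}\,\gamma_i$, where $[\gamma_i,\gamma_j]_+=2\delta_{ij}$. The operator $T_i=e^{\hat p_i/2}$ shifts $x_i$ by $\eta=-{\rm i}\hbar/2$. Define $G$ as follows.

| $W(x)$ | $G(x)$ |
|---|---|
| $2/x$ | $(x-\eta/2)(x+\eta/2)/x$ |
| $2/\sinh x$ | $(\cosh x-\cosh\frac\eta2)/\sinh x$ |
| $2\coth x$ | $\sinh(x-\frac\eta2)\sinh(x+\frac\eta2)/\sinh x$ |
| $2/\sin x$ | $(\cos\frac\eta2-\cos x)/\sin x$ |
| $2\cot x$ | $\sin(x-\frac\eta2)\sin(x+\frac\eta2)/\sin x$ |

Each $G$ is odd and equals $s+O(\hbar^2)$. It is holomorphic and free of zeros for $\operatorname{Re}x>0$ (for $0<\operatorname{Re}x<\pi$ in the last two rows), and positive at the real points of that domain. Let $|x_{ij}|$ mean $x_{ij}$ for $i<j$ and $x_{ji}$ for $i>j$, and set

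$$E_i=\gamma_i\,T_i^{1/2}\prod_{j\ne i}G(|x_{ij}|)^{-1/2}\,T_i^{1/2},\qquad Q=\sum_iE_i,\qquad H=Q^2. \tag{4}$$

These operators are formally Hermitian. They act on Clifford-valued functions holomorphic in the tube where $\operatorname{Re}x$ lies in the configuration space.

We say that an operator has a classical limit if, when it is written in terms of ordered products of the $\hat\theta_i$ and $T_i$, its coefficients are regular at $\hbar=0$. The limit is obtained by setting $\hbar=0$, $\hat\theta_i=\theta_i$ and $T_i=e^{p_i/2}$. Graded commutators divided by ${\rm i}\hbar$ then turn into Poisson brackets. In particular $\sqrt{\hbar/2}\,Q\to\mathcal Q$ and $H\to\mathcal H$.

Write $g(x)=G(x+\eta/2)$, so that $g(-x-\eta)=-g(x)$. Everything below rests on the relations

$$E_i\,f(x)=f(\dots,x_i+\eta,\dots)\,E_i,\qquad g(x_{ij})E_iE_j=g(x_{ji})E_jE_i\quad(i\ne j). \tag{5}$$

To check the second one, take $i<j$. The factors depending on $x_{ij}$ combine into $1/g(x_{ij})$ in $E_iE_j$, and into $1/G(x_{ij}-\eta/2)=-1/g(x_{ji})$ in $E_jE_i$. The other factors coincide, and $\gamma_i$, $\gamma_j$ anticommute.

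Until Sect. 5 only the rational and hyperbolic models are considered. The identities to be proven depend continuously on $\hbar$, so in proving them we may assume that $e^\eta$ is not a root of unity.

### 2.2 A product formula

For $J=\{j_1,\dots,j_k\}$ define

$$F_J=\prod_{\alpha<\beta}g(x_{j_\alpha}-x_{j_\beta})\;E_{j_1}\cdots E_{j_k},\qquad F_J^*=(-1)^{k(k-1)/2}F_J,\qquad F_\emptyset=1. \tag{6}$$

By (5), $F_J$ does not depend on the order in which $J$ is listed. For disjoint sets $A$, $B$, put $g(A,B)=\prod_{i\in A,\,j\in B}g(x_{ij})$. Then $F_AF_B=g(A,B)^{-1}F_{A\cup B}$.

For arbitrary $J$, $J'$, let $K=J\cap J'$, $A=J\setminus J'$ and $B=J'\setminus J$, and write $F_{J'}=g(B,K)F_BF_K$. Moving $g(B,K)$ to the left of $F_J$ turns it into $(-1)^{|K||B|}g(K,B)$. Since $F_JF_B=g(K,B)^{-1}g(A,B)^{-1}F_{J\cup J'}$, we get

$$F_JF_{J'}=(-1)^{|K||B|}\,g(A,B)^{-1}F_{J\cup J'}F_K. \tag{7}$$

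A special case is

$$E_iF_J=(-1)^{|J|-1}F_JE_i\qquad(i\in J). \tag{8}$$

Let $X_J=\sum_{j\in J}x_j$ and $X=\sum_jx_j$. For an integer $c$, the subsidiary operators are

$$\Phi_k^c=\sum_{|J|=k}e^{c(X-X_J)}F_J,\qquad \Phi_k^{c*}=(-1)^{k(k-1)/2}\Phi_k^c,\qquad \Phi_k=\Phi_k^0. \tag{9}$$

Thus $\Phi_0=1$, $\Phi_1=Q$, and $\Phi_k=0$ for $k>n$. Nonzero $c$ is needed only for $W=2\coth x$. From (7),

$$\Phi_k^c\,\Phi_l^{c'*}=\sum_{K,D}e^{(c+c')(X-X_K-X_D)}\;V^{c,c'}_{k-|K|,\,l-|K|}(D)\;F_{K\cup D}F_K^*. \tag{10}$$

The sum runs over disjoint $K$, $D$ with $2|K|+|D|=k+l$, and

$$V^{c,c'}_{a,b}(D)=(-1)^{b(b-1)/2}\sum_{\substack{A\sqcup B=D\\|A|=a,\ |B|=b}}\frac{e^{c'(X_A+a\eta)+cX_B}}{g(A,B)}. \tag{11}$$

The sign $(-1)^{|K||B|}$ of (7) has been absorbed by the stars. We set $V=0$ if $a$ or $b$ is negative, and omit the superscripts when $c=c'=0$.

### 2.3 Residues

Up to periods, $1/G$ has two simple poles, at $\pm\eta/2$. They have the same residue $\rho$, which equals $\frac12$, $1$ and $1/(2\cosh\frac\eta2)$ in the first three rows of the table.

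Fix $i\in D$ and regard (11) as a function of $x_i$. Its possible poles, up to periods, are simple and lie at $x_j$ and $x_j\pm\eta$, where $j\in D\setminus\{i\}$. Since $V$ is symmetric in its variables, the pole at $x_j$ is absent.

The pole at $x_i=x_j-\eta$ comes from the terms with $i\in A$ and $j\in B$. There, any other $m\in A$ contributes the factor $1/g(x_{mj})$, while any other $m\in B$ contributes $1/g(x_{im})=-1/g(x_{mj})$. The resulting sign $(-1)^{b-1}$ converts the prefactor of $V_{a,b}$ into that of $V_{a-1,b-1}$. Exchanging the roles of $i$ and $j$ gives the other pole. Hence

$$\begin{aligned}\operatorname*{Res}_{x_i=x_j-\eta}V^{c,c'}_{a,b}(D)&=\rho\,R_j(x_j)\,V^{c,c'}_{a-1,b-1}(D\setminus\{i,j\}),\\ \operatorname*{Res}_{x_i=x_j+\eta}V^{c,c'}_{a,b}(D)&=-\rho\,R_j(x_j+\eta)\,V^{c,c'}_{a-1,b-1}(D\setminus\{i,j\}),\end{aligned} \tag{12}$$

where $R_j(w)=e^{(c+c')w}\prod_{m\in D\setminus\{i,j\}}g(x_m-w)^{-1}$.

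Given a kernel $\chi(x)$ with residue $1$ at $x=0$, these polar parts are reproduced by the operation

$$\mathcal R_\chi[v](D)=\rho\sum_{j\in D\setminus\{i\}}\Big[R_j(x_j)\chi(x_{ij}+\eta)-R_j(x_j+\eta)\chi(x_{ij}-\eta)\Big]\,v(D\setminus\{i,j\}). \tag{13}$$

Two properties of (13) will be used. It does not involve $a$ or $b$, and is symmetric in $c$, $c'$. Moreover, the bracket vanishes at $\eta=0$, so $\mathcal R_\chi$ raises the order of vanishing in $\eta$ by at least one.

## 3. Quantum 𝒩=1 supersymmetric rational model

For $a,b\ge1$, the function $V_{a,b}$ is rational in $x_i$ and vanishes at infinity. It is therefore the sum of its polar parts:

$$V_{a,b}=\mathcal R_\chi[V_{a-1,b-1}],\qquad \chi(x)=1/x.$$

The initial values are $V_{d,0}=1$ and $V_{0,d}=(-1)^{d(d-1)/2}$. Induction on $b$ gives, for $d=a-b\ge0$,

$$V_{a,b}=(-1)^{d(d-1)/2}V_{b,a},\qquad V_{a,b}=O(\eta^b). \tag{14}$$

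By (10), $\Phi_k\Phi_l^*=(-1)^{d(d-1)/2}\Phi_l\Phi_k^*$ for $d=k-l\geq0$. Removing the stars by means of $\binom k2=\binom l2+\binom d2+ld$, we obtain

$$\Phi_k\Phi_l=(-1)^{l(k-l)}\Phi_l\Phi_k\qquad(k\ge l). \tag{15}$$

The integrals of motion are

$$H_k=\Phi_k\Phi_k^*,\qquad Q_k=\Phi_k\Phi_{k-1}^*. \tag{16}$$

By (15), each $H_k$ commutes with all $\Phi_l$. For $m\ge l$, moving $\Phi_m$ through $Q_l$ produces the sign $(-1)^{m-1}$, so distinct $Q_k$ anticommute. Also $Q_k^2=(-1)^{k-1}\Phi_k^2\Phi_{k-1}^2=H_kH_{k-1}$, with $H_0=1$. Thus

$$[H_k,H_l]=0,\qquad [H_k,Q_l]=0,\qquad [Q_k,Q_l]_+=2\delta_{kl}H_kH_{k-1}, \tag{17}$$

which proves (A) and (D).

It is instructive to see what happens without the quantum correction. Take $n=3$ and $G(x)=x$. Then $\Phi_2$ is the central element $\gamma_1\gamma_2\gamma_3$ times the symmetrically ordered second supercharge of [4]. Relations (5)–(8) still hold and give

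$$[Q,\Phi_2]_+=fF_{\{1,2,3\}},\qquad f=\sum_i\sum_\pm\prod_{j\ne i}\frac1{x_{ij}\pm\eta/2}.$$

The function $f$ has a pole at $x_{12}=-\eta/2$, with residue $(x_{13}+\eta/2)^{-1}-x_{13}^{-1}\ne0$. So it is not invariant under the shift of $x_1$, and $[H,\Phi_2]=[Q,fF_{\{1,2,3\}}]\ne0$. The term $\hbar^2/(16x)$ in $G$ cancels this anomaly.

## 4. Quantum 𝒩=1 supersymmetric hyperbolic models

### 4.1 The case of $W(x)=2/\sinh x$

Here $1/G$ is $2\pi{\rm i}$-periodic and tends to $\pm1$ as $\operatorname{Re}x\to\pm\infty$. We first show that every $\Phi_k$ is conserved.

In $Q\Phi_k+(-1)^k\Phi_kQ$, the terms $E_iF_J$ and $F_JE_i$ with $i\in J$ cancel by (8). What remains is a sum of operators $F_D$, $|D|=k+1$, with coefficients

$$\sum_{i\in D}\sum_\pm\ \prod_{j\in D\setminus\{i\}}\frac1{G(x_{ij}\pm\eta/2)}.$$

As $\rho=1$, this is the sum of the residues of $\prod_{j\in D}G(w-x_j)^{-1}$ over a period strip in $w$. It equals the difference of the limits at the two ends of the strip, namely $1-(-1)^{k+1}$. Hence

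$$[Q,\Phi_k]=0\quad(k\text{ odd}),\qquad [Q,\Phi_k]_+=2\Phi_{k+1}\quad(k\text{ even}). \tag{18}$$

Since $[H,\Phi_k]=[Q,[Q,\Phi_k]_+]$, it follows that $[H,\Phi_k]=0$ for all $k$.

The integrals are defined by a single generating function:

$$\Big(\sum_ku^k\Phi_k\Big)\Big(\sum_lu^l\Phi_l^*\Big)=\mathsf H(u^2)+2u\,\mathsf Q(u^2),\qquad \mathsf H(t)=\sum_{k=0}^nt^kH_k,\quad \mathsf Q(t)=\sum_{k=1}^nt^{k-1}Q_k. \tag{19}$$

One has $H_0=1$, $H_1=H$ and $Q_1=Q$.

Their algebra can be read off in the region where the particles are far apart. This is an adaptation of the standard Harish-Chandra argument (cf. [12]). Let $\mathcal A$ be the algebra of finite sums $\sum_m f_mE_1^{m_1}\cdots E_n^{m_n}$, where the $f_m$ are rational functions of $z_i=e^{x_{i+1}-x_i}$ regular at $z=0$. For $i<j$ one has $g(x_{ij})=1$ and $g(x_{ji})=-1$ at $z=0$. Setting $z=0$ and $E_i=\xi_i$ therefore defines a homomorphism $\pi$ from $\mathcal A$ onto the algebra with relations $\xi_i\xi_j=-\xi_j\xi_i$, $i\ne j$. The latter algebra has no zero divisors, and the $\xi_i^2$ are central in it.

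*An element $Y\in\mathcal A$ with $[H,Y]=0$ and $\pi(Y)=0$ vanishes.* Suppose that $Y\neq0$, and expand it in powers of $z$. Let $e^{\beta\cdot x}Y_\beta(E)$ be a nonzero term of lowest total degree. Then $\beta$ is a nonzero integer vector, because $\pi(Y)=0$. Since $\pi(H)=\sum_i\xi_i^2$, the coefficient of $e^{\beta\cdot x}$ in $[H,Y]$ is

$$\sum_i\big(e^{2\eta\beta_i}-1\big)\xi_i^2\;Y_\beta(\xi).$$

This is nonzero, as $e^\eta$ is not a root of unity, and we have a contradiction.

Consequently, a polynomial relation among the $\Phi_k$ holds as soon as it holds after applying $\pi$. The image of the left-hand side of (19) is

$$(1+u\xi_1)\cdots(1+u\xi_n)(1+u\xi_n)\cdots(1+u\xi_1).$$

If $C$ is central and $v$ anticommutes with $\xi$, then

$$(1+u\xi)(C+v)(1+u\xi)=C(1+u^2\xi^2)+2uC\xi+(1-u^2\xi^2)v.$$

Applying this from the middle of the product outwards gives

$$\pi(\mathsf H(t))=\prod_i(1+t\xi_i^2),\qquad \pi(\mathsf Q(t))=\sum_i\xi_i\prod_{j<i}(1-t\xi_j^2)\prod_{j>i}(1+t\xi_j^2).$$

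The first expression is central. The anticommutator of two copies of the second telescopes, because

$$(1+t\xi^2)(1+t'\xi^2)-(1-t\xi^2)(1-t'\xi^2)=2(t+t')\xi^2.$$

We conclude that

$$[H_k,H_l]=[H_k,Q_l]=0,\qquad [\mathsf Q(t),\mathsf Q(t')]_+=\frac{\mathsf H(t)\mathsf H(t')-\mathsf H(-t)\mathsf H(-t')}{t+t'}. \tag{20}$$

This proves (A) and (D). For $n=3$ it gives $Q_2^2=H_1H_2-H_3$, the quantum counterpart of the scalar product $I_1I_2-I_3$ found in [4].

An estimate is needed for the classical limit. By (10), the coefficient of $F_{K\cup D}F_K^*$ in (19) is $u^{2|K|+N}Z_N(D)$, where $N=|D|$ and $Z_N=\sum_{a+b=N}V_{a,b}$. As a function of $x_i$, $Z_N$ is $2\pi{\rm i}$-periodic and bounded at both ends of the strip. As $\operatorname{Re}x_i\to+\infty$, (11) gives

$$V_{a,b}\to V_{a-1,b}+(-1)^{N-1}V_{a,b-1}.$$

Together with (12), Liouville's theorem yields

$$Z_N(D)=\big(1-(-1)^N\big)Z_{N-1}(D\setminus\{i\})+\mathcal R_\chi[Z_{N-2}](D),\qquad \chi(x)=\frac1{e^x-1}.$$

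Starting from $Z_0=1$ and $Z_1=2$, induction gives

$$Z_N=O\big(\eta^{\lfloor N/2\rfloor}\big). \tag{21}$$

### 4.2 The case of $W(x)=2\coth x$

Now $1/g$ changes sign under $x\to x+{\rm i}\pi$ and decays like $e^{-|\operatorname{Re}x|}$. The weights in (9) compensate for this sign. Assume that

$$d=a-b\ge0,\qquad |c-c'|\le d,\qquad c-c'\equiv d \pmod 2. \tag{22}$$

Consider $e^{-c'x_i}V_{a,b}^{c,c'}$ and $e^{-c'x_i}V_{b,a}^{c',c}$ for $b\ge1$. Each of their terms depends on $x_i$ either through $b$ factors $1/g$, or through $e^{(c-c')x_i}$ times $a$ such factors. By (22), both functions are multiplied by $(-1)^b$ under $x_i\to x_i+{\rm i}\pi$, and both decay at the two ends of the strip. They are thus determined by their residues:

$$V^{c,c'}_{a,b}=\mathcal R_\chi\big[V^{c,c'}_{a-1,b-1}\big],\qquad V^{c',c}_{b,a}=\mathcal R_\chi\big[V^{c',c}_{b-1,a-1}\big].$$

The kernel is $\chi=e^{c'x}\coth x$ for even $b$ and $\chi=e^{c'x}/\sinh x$ for odd $b$. The initial values are $V_{d,0}^{c,c'}=e^{c'(X_D+d\eta)}$ and $V_{0,d}^{c',c}=(-1)^{d(d-1)/2}e^{c'X_D}$. Induction on $b$ gives

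$$V^{c,c'}_{a,b}=(-1)^{d(d-1)/2}e^{c'd\eta}\,V^{c',c}_{b,a},\qquad V^{c,c'}_{a,b}=O(\eta^b). \tag{23}$$

As in Sect. 3, it follows that whenever $d=k-l$, $c$ and $c'$ satisfy (22),

$$\Phi_k^c\Phi_l^{c'}=(-1)^{ld}e^{c'd\eta}\,\Phi_l^{c'}\Phi_k^c. \tag{24}$$

Let $\Psi_k^\pm=\Phi_k^{\pm1}$ for even $k\ge2$, and $\Psi_k^\pm=\Phi_k$ for odd $k$ and for $k=0$. The integrals are

$$H_k=\tfrac12\big(\Psi_k^+\Psi_k^{-*}+\Psi_k^-\Psi_k^{+*}\big),\qquad Q_k=\Psi_k^+\Psi_{k-1}^{+*}. \tag{25}$$

Condition (22) holds for any two of the $\Psi$'s with $k>l\ge1$. When $\Psi_k^\pm$ is moved through $H_l$, the factors $e^{\pm d\eta}$ and the signs in (24) cancel. So $\Psi_k^\pm$ commutes with $H_l$ for $k>l$, and hence $[H_k,H_l]=0$. For $l=1$, (24) reads $\Psi_k^\pm Q=(-1)^{k-1}Q\Psi_k^\pm$. This gives $[H_k,Q]=0$ and $[H,Q_k]=0$, which proves (A).

For $n=3$, the unweighted $\Phi_2$ corresponds to the candidate that was found to fail in [4]. The weights supply the identity that was missing there, namely $e^{x_1}\sinh x_{23}+e^{x_2}\sinh x_{31}+e^{x_3}\sinh x_{12}=0$.

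The estimate in (23) covers all $Q_k$ and the $H_k$ with odd $k$. For even $k$, the coefficients of $H_k$ are $\widetilde V_b=\frac12\big(V_{b,b}^{1,-1}+V_{b,b}^{-1,1}\big)$, with $\widetilde V_0=1$.

At $\eta=0$ the function $V_{1,1}^{c,c'}$ is antisymmetric in $c$, $c'$, so $\widetilde V_1=O(\eta)$. For $b\ge2$, $\widetilde V_b$ is multiplied by $(-1)^{b+1}$ under $x_i\to x_i+{\rm i}\pi$ and is $O(e^{(1-b)|\operatorname{Re}x_i|})$. Hence $\widetilde V_b=\mathcal R_\chi[\widetilde V_{b-1}]$, with $\chi=\coth x$ for odd $b$ and $\chi=1/\sinh x$ for even $b$. Therefore

$$\widetilde V_b=O(\eta^b). \tag{26}$$

## 5. Quantum 𝒩=1 supersymmetric trigonometric models

Put $x'={\rm i}x$ and $\eta'={\rm i}\eta$. Each hyperbolic function $G$ of Sect. 2.1, evaluated at $(x',\eta')$, equals ${\rm i}$ times its trigonometric partner at $(x,\eta)$. Since (5) is homogeneous in $g$, the trigonometric operators $E_i$ obey the hyperbolic relations (5) in the primed variables.

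The proofs in Sect. 4 use only these relations and the linear independence of the ordered monomials in the $E_i$. Accordingly, (19) and (25), written in the primed variables, provide the integrals for $W=2/\sin x$ and $W=2\cot x$, and all conclusions of Sect. 4 carry over. The same substitution applies to Sects. 6 and 7, where it introduces constant powers of ${\rm i}$ and makes the exponential weights complex.

## 6. Independence and classical limit

In all models, $H_k$ and $Q_k$ are sums of terms $v(x)F_{K\cup D}F_K^*$, with $2|K|+|D|$ equal to $2k$ and $2k-1$, respectively. Such a term is a function times an ordered monomial in which $E_j$ has exponent $2$ for $j\in K$ and exponent $1$ for $j\in D$.

Distinct ordered monomials involve distinct shifts, so they are linearly independent over functions. Order their exponents lexicographically. The leading exponents of $H_k$ and $Q_k$ are

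$$(\underbrace{2,\dots,2}_{k},0,\dots,0)\qquad\text{and}\qquad(\underbrace{2,\dots,2}_{k-1},1,0,\dots,0).$$

Their coefficients are nonzero for every $\hbar>0$, because they come from $|D|\le1$. By (5), leading exponents add under multiplication. For a monomial in (B), the parities of the entries of the leading exponent determine the $\epsilon_k$, and the entries then determine the $m_k$. This proves (B).

Next, $F_{K\cup D}F_K^*$ equals $\prod_{i\in D}\gamma_i=(2/\hbar)^{|D|/2}\prod_{i\in D}\hat\theta_i$ times a scalar operator regular in $\hbar$. The estimates (14), (21), (23) and (26) all state that

$$v=O\big(\hbar^{\lfloor|D|/2\rfloor}\big).$$

This is exactly the order needed for $H_k$ and $\sqrt{\hbar/2}\,Q_k$ to have classical limits, which we call $\mathcal H_k$ and $\mathcal Q_k$.

Since $F_KF_K^*\to\Lambda_K$, the terms with $D=\emptyset$ and $D=\{i\}$ give

$$\mathcal H_k=I_k+O(\theta^2),\qquad \mathcal Q_k=\sum_iM_{ki}\theta_i+O(\theta^3),\qquad M_{ki}=\lambda_i\sum_{\substack{|K|=k-1\\ i\notin K}}w_{K,i}\,\Lambda_K\prod_{j\in K}s(x_{ij}). \tag{27}$$

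Here $w_{K,i}$ is the nowhere vanishing exponential read off from (10) and (11). It equals $1$ unless $W=2\coth x$ or $2\cot x$.

Treat $x_j$ and $\lambda_j$ as coordinates. The leading monomial of $I_k$ in the $\lambda_j$ is $\lambda_1^2\cdots\lambda_k^2$, so the $I_k$ are functionally independent.

In the $k$-th row of the matrix $M_{ki}/\lambda_i$, the leading monomial is $\lambda_1^2\cdots\lambda_{k-1}^2$. It occurs precisely in the columns $i\ge k$. The matrix of leading coefficients is therefore triangular with nonzero diagonal, and $\det M\ne0$ on a dense open set. On that set the equations $\theta=M^{-1}\big(\mathcal Q-O(\theta^3)\big)$ are solved by iteration, which terminates by nilpotency. This proves (C).

## 7. Additional constants of motion

For $W=2/x$ and $W=2\coth x$, the bosonic equations are linearized by the polynomial whose roots are the particle positions, or their exponentials [13]. This property survives both supersymmetrization and quantization. In these two cases let $\kappa=1$ and $\kappa=\cosh\eta$, respectively, and define

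$$P(u)=\prod_is(x_i-u),\qquad S=HP-2\kappa\,QPQ+PH.$$

We claim that

$$[Q,S]_+=0. \tag{28}$$

Write $P_J$ for $P$ with the factors labelled by $J$ omitted. Both $s(y)=y$ and $s(y)=\sinh y$ satisfy

$$s(y+\eta)+s(y-\eta)=2\kappa s(y),\qquad s(y)s(y')-s(y+\eta)s(y'-\eta)=s(\eta)s(y-y'+\eta).$$

The first identity removes the terms $E_i^2$ from $S$. The two together reduce the remaining terms to

$$S=s(\eta)\sum_{i\ne j}P_{\{i,j\}}\,s(x_{ij}+\eta)E_iE_j=2s(\eta)s'(\eta/2)\sum_{|J|=2}P_JF_J,$$

where the last step uses $s(x+\eta)/g(x)=s(x+\eta/2)/s(x)$.

In the anticommutator of $Q$ with $\sum_JP_JF_J$, the terms involving $E_i$ with $i\in J$ cancel by (8). For $|D|=3$, the coefficient of $P_DF_D$ is

$$\sum_{i\in D}\Bigg[\frac{s(x_i+\eta-u)}{\prod_{j\in D\setminus\{i\}}G(x_{ij}+\eta/2)}+\frac{s(x_i-u)}{\prod_{j\in D\setminus\{i\}}G(x_{ij}-\eta/2)}\Bigg].$$

This is $\rho^{-1}$ times the sum of the residues of $s(w-u+\eta/2)\prod_{j\in D}G(w-x_j)^{-1}$, taken over the plane in the rational case and over a period strip in the hyperbolic case. In the former the function is $O(w^{-2})$. In the latter it is ${\rm i}\pi$-periodic and decays at both ends. So the sum vanishes, which proves (28).

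Put $\dot Y=\frac{\rm i}\hbar[H,Y]=[H,Y]/(2\eta)$, and note that $\dot X=H$.

**The rational model.** Here (28) says that $[Q,\dot P]=0$, so $\ddot P=0$. In terms of the elementary symmetric polynomials $e_k(x)$, the operators

$$\dot e_k\quad(1\le k\le n),\qquad He_k-X\dot e_k\quad(2\le k\le n) \tag{29}$$

commute with $H$. At $\hbar=0$ and $\theta=0$, they determine together with $X$ the $2n$ local coordinates $e_k$, $\dot e_k$. Hence they are independent.

**The model with $W=2\coth x$.** Define

$$A^\pm=HP+(1-e^{\mp\eta})QPQ-e^{\mp\eta}PH.$$

Expanding both sides shows that $QA^\pm-e^{\pm\eta}A^\pm Q=[Q,S]_+$, which vanishes by (28). Since $Qe^X=e^\eta e^XQ$, the operators

$$\frac{e^{\mp X}A^\pm}{2\eta}=e^{\mp X}\Big(\dot P+\frac{1-e^{\mp\eta}}{2\eta}\big(2PH+[Q,P]Q\big)\Big) \tag{30}$$

commute with $Q$, and hence with $H$. The term $[Q,P]Q$ has a classical limit bilinear in $\theta$. So (30) has a classical limit, which equals $e^{\mp X}(\dot P\pm I_1P)$ at $\theta=0$.

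The coefficients of $P$ as a Laurent polynomial in $e^u$ are proportional to $P_k=e^{-X}e_k(e^{2x_1},\dots,e^{2x_n})$. The functions $X,P_1,\dots,P_{n-1}$ are local coordinates on the configuration space. The $2n-2$ integrals $e^{\mp X}(\dot P_k\pm I_1P_k)$, together with $I_1=\dot X$ and $X$, determine these coordinates and their velocities. We again have $2n-1$ independent integrals, and the case $W=2\cot x$ follows by Sect. 5.

This proves (E). Together with the $Q_k$, there are $2n-1$ even and $n$ odd integrals. This is the maximal number for a phase space with $2n$ even and $n$ odd coordinates.

## 8. Conclusion

All five 𝒩=1 supersymmetric Ruijsenaars–Schneider models of [4] have an integrable quantization for any number of particles. The supercharge is (4), and the integrals are (16), (19) and (25). The rational model and the models with $W=2\cot x$ and $2\coth x$ have the additional integrals (29) and (30). The three-term identities on which the three-body analysis of [4] relies become residue identities for the corrected pair function $G$.

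The results are identities between difference operators, as in [8]. We have not constructed self-adjoint realizations or joint eigenfunctions, and this is the natural next problem. The Ruijsenaars–Toda chain, also discussed in [4], is not covered by our method, since its interaction is not symmetric under permutations of the particles. It would also be interesting to know whether the correction $s\to G$ has analogues for elliptic potentials and for other root systems.
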